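# A short proof of the polychromatic coloring theorem for pseudohalfplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keszegh and Pálvölgyi proved that, given a pseudohalfplane arrangement, any finite point set can be $k$-colored so that every pseudohalfplane with at least $2k-1$ points contains all colors. We give a self-contained one-page proof. Two lexicographic sorts reduce the theorem to the fact that a minimal cover of a circle by arcs covers no point three times. The same tools give their bound $3k-2$ for the dual problem and improve their bound for pseudohemispheres from $4k-3$ to $3k-2$.

## 1. Introduction

All hypergraphs are finite. A family $\mathcal F$ of subsets of an ordered set $V$ is **ABA-free** if there are no $A,B\in\mathcal F$ and $x<y<z$ with $x,z\in A\setminus B$ and $y\in B\setminus A$. A family $\mathcal H$ of subsets of $V$, called edges, is a **pseudohalfplane hypergraph** if, for some ordering of $V$ and some ABA-free $\mathcal F$, every edge is a member of $\mathcal F$ or the complement of one. In particular, ABA-free hypergraphs are pseudohalfplane hypergraphs.

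These definitions are from [6], and they cover the geometric setting in the standard way. After changing the curves far from the given points and applying a homeomorphism, a pseudoline arrangement consists of graphs of continuous functions, any two crossing once (see [1, Chapter 6] and [3]). Order the points by $x$-coordinate. The sets of points above the curves are ABA-free, because a forbidden triple would force two curves to cross twice.

An **antichain** is a family in which no member contains another. A set $R$ is a **$c$-shallow hitting set** if $1\le |R\cap E|\le c$ for every edge $E$.

**Theorem 1** (Keszegh and Pálvölgyi [6]). *Let $\mathcal H$ be a pseudohalfplane hypergraph.*

*(a) If $\mathcal H$ is an antichain of nonempty sets, it has a 2-shallow hitting set.*

*(b) For every $k\ge1$, the vertices can be $k$-colored so that every edge of size at least $2k-1$ contains all $k$ colors.*

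The bound is sharp. The $(2k-2)$-subsets of a $(2k-1)$-set are ABA-free, and in any $k$-coloring one of them misses the rarest color.

### Previous work

Smorodinsky and Yuditsky [9] proved (b) for halfplanes. They showed that a minimal hitting set of convex hull vertices is 2-shallow for the edges of a fixed size, and removed such sets one color at a time. The ABA-free case with $k=2$ is due to Pálvölgyi; see [8].

The simplest proof of Theorem 1 that I know of is the one in [6], which carries the method of [9] over to the abstract setting. It defines *unskippable* vertices as a substitute for hull vertices, and then has two main steps:

1. Every nonempty edge contains an unskippable vertex [6, Lemma 2.5]. This is an extremal argument using a further notion, *rightskippable* vertices.
2. In an antichain, a minimal hitting set of unskippable vertices is 2-shallow [6, Lemma 3.6]. This is a nested case analysis over upper and lower edges and top and bottom vertices.

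Later work [4, 5, 10] builds on the same abstract convex hull.

For dual pseudohalfplane hypergraphs, [6] proves the bound $3k-2$, extending the halfplane result of [9]. For ordinary halfplanes and $k=2$, Fulek [2] obtained the sharp dual bound 3. For pseudohemisphere hypergraphs, [6] proves $4k-3$, which is also the bound quoted in the recent paper [10].

### What is new

We arrange the *edges* on a circle and show that each edge contains a vertex whose incident edges form an arc (Proposition 3). That vertex is the top row of a sorted matrix. This one argument replaces both steps above. It needs no abstract convex hull and no case analysis, and it treats upper and lower edges together.

The two matrix operations we use are known: compare [6, Theorem 2.19 and Lemma 4.7], and [7] for a generalization of the first. The deduction of (b) from (a) is that of [9, 6]. These are all proved here, so Section 2 is a complete proof of Theorem 1.

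Section 3 is a supplement. It proves the bound $3k-2$ for all pseudohemisphere hypergraphs.

## 2. Proof of Theorem 1

Call a 0/1 matrix **tame** if the difference of any two rows changes sign at most once, zeros being ignored. Thus a family is ABA-free exactly when its characteristic vectors are the rows of a tame matrix. To **sort** rows is to put them in decreasing lexicographic order. To **complement** a row or column is to exchange its zeros and ones.

**Lemma 2.** *Let $M$ be tame.*

* **(Sort)** *If the rows of $M$ are sorted, then $M$ has no submatrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $M^{\mathsf T}$ is tame.*
* **(Rotate)** *Complementing the first column and moving it to the end keeps $M$ tame.*

*Proof.* (Sort) In a row minus a later row, the first nonzero entry, if any, is $+$. So no $-$ precedes a $+$, which says that the submatrix is absent. As the submatrix is symmetric, no $-$ precedes a $+$ in a column minus a later column either.

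(Rotate) In the difference of two rows, the first entry is negated and moved to the end. If it is zero, the sequence of signs is unchanged. Otherwise we may assume it is $+$, and $+^a-^b$ becomes $+^{a-1}-^{b+1}$. ∎

**Proposition 3.** *Let the pseudohalfplane hypergraph $\mathcal H$ be an antichain of nonempty sets. Its edges can be arranged on a circle so that each edge contains a vertex $v$ for which the edges containing $v$ are consecutive.*

*Proof.* List the underlying ABA-free family as $F_1,\dots,F_m$, with the characteristic vectors sorted. Extend the list by $F_{i+m}=V\setminus F_i$, so that it has period $2m$, and place one period around a circle. Every edge of $\mathcal H$ occurs on the circle. Fix one position for each edge.

Consider an edge $F_s$. By (Sort), the matrix with one row for each vertex and with columns $F_1,\dots,F_m$ is tame. By (Rotate), so is the matrix with columns $F_s,\dots,F_{s+m-1}$. Sort the rows of the latter, and let $v$ be the vertex of the top row. Since $F_s$ is nonempty, $v\in F_s$. Moreover,

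$$
\text{if } s\le i<j<s+m \text{ and } v\in F_j\setminus F_i,\quad\text{then } F_i\subsetneq F_j . \tag{$*$}
$$

Indeed, a vertex $u\in F_i\setminus F_j$ would give the submatrix excluded by (Sort), in rows $v,u$ and columns $F_i,F_j$.

Since $\mathcal H$ is an antichain, the two sets in $(*)$ cannot both be edges. Neither can their complements $F_{i+m}$ and $F_{j+m}$. Therefore:

* along the half-circle $F_s,\dots,F_{s+m-1}$, the edges containing $v$ come before the edges avoiding $v$;
* along the half-circle $F_{s+m},\dots,F_{s+2m-1}$, the edges containing $v$ come after the edges avoiding $v$.

The second half-circle ends where the first begins, so the edges containing $v$ are consecutive. ∎

*Proof of Theorem 1(a).* Arrange the edges as in Proposition 3, and call a vertex *good* if the edges containing it form an arc. The good vertices hit every edge. Let $R$ be an inclusion-minimal set of good vertices that does so.

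Fix an edge $E$. The arcs of the vertices of $R\cap E$ all pass through $E$. One that reaches farthest clockwise from $E$ and one that reaches farthest counterclockwise together cover all of them. (If some arc is the whole circle, it suffices alone.) By minimality, $|R\cap E|\le2$. ∎

*Proof of Theorem 1(b).* We use induction on $k$, the case $k=1$ being trivial. Among the edges of size at least $2k-1$, keep only the inclusion-minimal ones. It suffices to give each of these all colors. By (a), they have a 2-shallow hitting set $R$. Give $R$ color $k$.

The restrictions of the kept edges to $V\setminus R$ form a pseudohalfplane hypergraph, and each has size at least $2k-3$. By induction, $V\setminus R$ can be colored so that each of them contains the colors $1,\dots,k-1$. ∎

## 3. Supplement: duals and pseudohemispheres

Following [6], a **pseudohemisphere hypergraph** is one of the form $\{E\,\triangle\,X:E\in\mathcal G\}$, where $\mathcal G$ is a pseudohalfplane hypergraph on $V$ and $X\subseteq V$.

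Write incidence matrices with one row for each edge. Call a matrix **spherical** if it can be made tame by permuting and complementing rows and columns. A hypergraph is a pseudohemisphere hypergraph exactly when its matrix is spherical. It is a pseudohalfplane hypergraph exactly when its matrix can be made tame without complementing columns.

By (Sort), the transpose of a spherical matrix is spherical. Hence the following theorem applies in particular to duals of pseudohalfplane hypergraphs.

**Theorem 4.** *Let $\mathcal H$ be a pseudohemisphere hypergraph.*

*(a) If $\mathcal H$ is an antichain of nonempty sets, it has a 3-shallow hitting set.*

*(b) For every $k\ge1$, the vertices can be $k$-colored so that every edge of size at least $3k-2$ contains all $k$ colors.*

As in [9, 6], we either find a small hitting set or reduce to Theorem 1. The gain is that our small set also hits the complements of the edges. The reduction uses the following form of [6, Lemma 4.13 and Corollary 4.14], which we prove by sorting and rotating.

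**Lemma 5.** *A spherical matrix with a zero row can be made tame without complementing columns. A spherical matrix with a zero column can be made tame without complementing rows.*

*Proof.* Make the matrix tame, keeping track of the row $r$ that was originally zero. Now apply Lemma 2 to the matrix and its transpose as follows.

1. Sort the rows. The transpose is now tame.
2. Rotate the rows until $r$ is on top. The transpose stays tame.
3. Sort the columns. The matrix is tame again, and $r$ reads $1\cdots10\cdots0$, where either block may be empty.
4. Rotate the columns until $r$ is zero. The matrix stays tame.

Row $r$ is zero both originally and at the end. So, in net effect, either no column or every column has been complemented. Complementing every column is the same as complementing every row, and the first statement follows.

For the second statement, apply the first to the transpose, sort the rows of the result, and transpose back. ∎

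*Proof of Theorem 4.* (a) We may assume that $\mathcal H$ has an edge. Fix a vertex $p$, and form $\mathcal H'$ by replacing each edge that contains $p$ with its complement. The matrix of $\mathcal H'$ is spherical and has a zero column. By Lemma 5,

$$\mathcal H'=\{F\,\triangle\,X:F\in\mathcal F\}$$

for some $X\subseteq V$ and some family $\mathcal F$ that is ABA-free in a suitable order of $V$.

Suppose that $\mathcal F\cup\{X\}$ is ABA-free in this order. Then the matrix of $\mathcal H'\cup\{\emptyset\}$ is spherical and has a zero row. By Lemma 5, $\mathcal H'$ is a pseudohalfplane hypergraph. Hence so is $\mathcal H$, and Theorem 1(a) applies.

Otherwise there are a triple $T\subseteq V$ and a set $A\in\mathcal F$ such that, on $T$, one of $X,A$ reads $101$ and the other reads $010$. No $F\in\mathcal F$ agrees with $X$ on $T$, since then $F$ and $A$ would violate ABA-freeness. So $T$ meets every edge of $\mathcal H'$.

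Put $R=T\cup\{p\}$. An edge of $\mathcal H$ that avoids $p$ contains a vertex of $T$. An edge of $\mathcal H$ that contains $p$ avoids a vertex of $T$. Thus every edge meets $R$ and no edge contains $R$. Since $|R|\le4$, it is a 3-shallow hitting set.

(b) Submatrices of spherical matrices are spherical. So the induction in the proof of Theorem 1(b) applies, with each step now removing at most three vertices from each kept edge. This gives the threshold $3(k-1)+1=3k-2$. ∎

We do not claim that Theorem 4 is sharp. The conjecture of [6] that its bounds can be lowered to $2$ and $2k-1$ is not settled here.
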